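\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

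\begin{document}
\title[Rigidity of weighted manifolds in every dimension]{Rigidity of weighted manifolds via the critical Lane--Emden equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify positive solutions of the Sobolev-critical equation on complete, non-compact weighted manifolds with non-negative Bakry--\'Emery Ricci curvature. Ciraolo, Farina and Petitt proved that a solution forces the manifold to be Euclidean and the weight to be constant, provided that the dimension is at most five or that the solution satisfies a decay or energy condition. We remove these restrictions. For finite-dimensional curvature no further hypothesis is left. For infinite-dimensional curvature we keep their sign condition $\nabla f\cdot\nabla u\le0$, which cannot be omitted, and we relax their volume growth assumption from $R^d$ to $R^{2d-2}$. No volume assumption is needed if the weight $e^{-f}$ is bounded or if the solution attains its supremum. The main tool is a local estimate of the Bochner defect of a solution in terms of the $(2d-2)$-energy of a cutoff function.
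\end{abstract}
\maketitle

\section{Introduction}
Let $(\M,g)$ be a complete, non-compact Riemannian manifold of dimension $d\ge3$, and let $u$ be a positive solution of
\begin{equation}\label{unweighted}
-\Delta u=u^{\frac{d+2}{d-2}}\quad\text{in }\M .
\end{equation}
When $\M=\R^d$, it is known from \cite{CGS} that $u$ is an \emph{Aubin--Talenti bubble}
\begin{equation}\label{bubble}
u(x)=\left(\alpha+\beta|x-x_0|^2\right)^{-\frac{d-2}{2}},\qquad \alpha,\beta>0,\quad d(d-2)\alpha\beta=1 .
\end{equation}
When $\Ric\ge0$, subcritical exponents admit no positive solutions \cite{GS}, while a solution of \eqref{unweighted} forces $\M$ to be $\R^d$. The latter statement was obtained in \cite{CM,FMM,CFPo,SW} under conditions on $d$ or on $u$. It was recently proved in full, also for the $p$-Laplacian, by He, Sun and Wang \cite{HSW}, after the Euclidean work of Zhang \cite{Z}.

We study the same question on a weighted manifold $(\M,g,\mu)$, where $d\mu=e^{-f}d\mathrm{vol}_g$ and $f\in C^2(\M)$. The weighted Laplacian is $\cL=\Delta-\nabla f\cdot\nabla$, and the Bakry--\'Emery tensors are
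\[
\Ric_{\infty,d}=\Ric+\nabla^2f,\qquad \Ric_{n,d}=\Ric_{\infty,d}-\frac{\nabla f\otimes\nabla f}{n-d}\quad\text{for real }n>d .
\]
The condition $\Ric_{d,d}\ge0$ means that $f$ is constant and $\Ric\ge0$. For $n\ge d$ we consider
\begin{equation}\label{crit}
-\cL u=u^{\frac{n+2}{n-2}},\quad u>0\quad\text{in }\M,
\end{equation}
in one of two settings:
\begin{enumerate}[(A)]
\item $\Ric_{n,d}\ge0$;
\item $n=d$, $\Ric_{\infty,d}\ge0$, and $\nabla f\cdot\nabla u\le0$ in $\M$.
\end{enumerate}

Both settings come from the work of Ciraolo, Farina and Petitt \cite{CFPe}. Their main result, \cite[Theorem 2.1]{CFPe}, gives rigidity in setting (B) when $\mu(B_R)=O(R^d)$ and, in addition, one of the following holds:
\begin{itemize}
\item $d\le5$;
\item $\cL r\le (d-1)/r$, and $u$ decays at a prescribed polynomial rate;
\item $\cL r\le (d-1)/r$, and $u$ has finite energy.
\end{itemize}
In setting (A), \cite[Theorem 2.7]{CFPe} requires $n\le5$, a pointwise bound at infinity, or finite energy. We show that all these alternatives can be deleted, and that the volume assumption can be weakened.

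The proof in \cite{HSW} relies on Laplacian comparison, volume doubling, and local Sobolev and Poincar\'e inequalities. These have analogues in setting (A), but they are not available in setting (B). Our argument uses none of them. As in \cite{CFPo,CFPe}, we start from a subharmonic $P$-function. Testing its equation bounds a quadratic quantity by a cutoff term which is linear in $\nabla P$. Applying the Cauchy--Schwarz inequality to that term is too wasteful in high dimension. Instead, we bound $\nabla P$ in a weighted $L^q$ space, with $q$ close to $1$, by the same quadratic quantity. This is done through a second use of Bochner's formula, for a regularization of $\log P$.

\subsection{Notation}
Manifolds are connected, non-compact and without boundary, of dimension $d\ge3$. Solutions are of class $C^3$. We fix $o\in\M$ and write $r=\mathrm{dist}(\cdot,o)$ and $B_R=B_R(o)$. Tensors carry the Hilbert--Schmidt norm. On a complete manifold, $\varphi_R=\varphi(r/R)$, where $\varphi$ is smooth and non-increasing, $\varphi=1$ on $[0,1]$, and $\varphi=0$ on $[2,\infty)$.

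\section{Statement of the main results and paper organization}

\subsection{Results under an infinity curvature condition}
\begin{theorem}\label{thm:inf}
Let $(\M,g,\mu)$ be complete, of any dimension $d\ge3$, with $\Ric_{\infty,d}\ge0$. Let $u$ be a positive solution of $-\cL u=u^{\frac{d+2}{d-2}}$ with $\nabla f\cdot\nabla u\le0$. Suppose that either
\begin{enumerate}[i)]
\item $\displaystyle\liminf_{R\to\infty}R^{2-2d}\mu(B_R)<\infty$, or
\item $u$ attains its supremum (for instance, $u\to0$ at infinity).
\end{enumerate}
Then $(\M,g)$ is isometric to $\R^d$, $f$ is constant, and $u$ is given by \eqref{bubble}.
\end{theorem}

Part i) contains all cases of \cite[Theorem 2.1]{CFPe}. By Lemma \ref{lem:comp} below, it also has the following consequence.

\begin{corollary}\label{cor}
Theorem \ref{thm:inf} remains true if i) and ii) are replaced by $f\ge-\frac{d-2}{2}\log(1+r)-C$ for some constant $C$. In particular, it suffices that $f$ be bounded from below.
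\end{corollary}

\begin{remark}
The condition $\nabla f\cdot\nabla u\le0$ cannot be dropped: the non-flat examples in \cite[Theorem 2.4]{CFPe} satisfy $\Ric_{\infty,d}\ge0$ and both i) and ii). We do not know whether the theorem holds with neither i) nor ii), and we do not claim that the exponent $2d-2$ is optimal.
\end{remark}

\subsection{Results under the condition $\Ric_{n,d}\ge0$}
Here no assumption other than the curvature bound is needed.

\begin{theorem}\label{thm:fin}
Let $(\M,g,\mu)$ be complete with $\Ric_{n,d}\ge0$ for some real $n\ge d\ge3$. If \eqref{crit} has a solution $u$, then $n=d$, $(\M,g)$ is isometric to $\R^d$, $f$ is constant, and $u$ is given by \eqref{bubble}.
\end{theorem}

For $n=d$ this is the semilinear case of \cite[Theorem 1.1]{HSW}, of which we obtain a different proof.

\subsection{A local estimate}
Given a solution of \eqref{crit}, set
\begin{equation}\label{defs}
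v=u^{-\frac{2}{n-2}},\qquad P=\cL v,\qquad k=|\nabla^2v|^2-\frac{P^2}{n}+\Ric_{\infty,d}(\nabla v,\nabla v).
\end{equation}
We recall in Section \ref{sec:point} that $P>0$ and $k\ge0$, and that $k\equiv0$ implies rigidity. The next estimate does not require completeness.

\begin{theorem}\label{thm:loc}
Let $n\ge4$, and let $u$ solve \eqref{crit} in setting \textup{(A)} or \textup{(B)}. For every compactly supported Lipschitz function $\eta\ge0$,
\begin{equation}\label{main}
\int_\M P^{n-3}\,v^{1-n}\,k\,\eta^{2n-2}\,d\mu\le C(n)\int_\M|\nabla\eta|^{2n-2}\,d\mu .
\end{equation}
\end{theorem}

In particular, for $d\ge4$, condition i) in Theorem \ref{thm:inf} may be replaced by $(2d-2)$-parabolicity of $(\M,g,\mu)$.

\subsection{Organization of the paper}
Section \ref{sec:point} collects the pointwise identities. Theorem \ref{thm:loc} is proved in Section \ref{sec:int}. In Section \ref{sec:class} we deduce Theorem \ref{thm:inf} i) and Theorem \ref{thm:fin}, and in Section \ref{sec:bdd} we prove Theorem \ref{thm:inf} ii). Two comparison results are given in Appendix \ref{app}.

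\section{Some pointwise relations}\label{sec:point}
The material in this section is taken from \cite{CFPo,CFPe}; we include the short proofs. With $c=\frac{2}{n-2}$, equation \eqref{crit} becomes
\begin{equation}\label{eqv}
P=\cL v=\frac1v\Big(\frac n2|\nabla v|^2+c\Big).
\end{equation}
We set
\[
\theta=\log v,\qquad E=\nabla^2v-\frac Pn g,\qquad d\sigma=v^{2-n}d\mu,\qquad \cA=\cL-(n-2)\nabla\theta\cdot\nabla .
\]
The operator $\cA$ is symmetric with respect to $\sigma$. In both settings $\Ric_{\infty,d}\ge0$, so Bochner's formula for $\cA$ gives
\begin{equation}\label{boch}
\tfrac12\cA|\nabla F|^2\ge|\nabla^2F|^2+\nabla F\cdot\nabla\cA F+(n-2)\nabla^2\theta(\nabla F,\nabla F).
\end{equation}

\begin{lemma}\label{lem:P}
In setting \textup{(A)} or \textup{(B)},
\[
|E|^2\le k,\qquad \cA P=\frac{nk}{v},\qquad |\nabla P|^2\le2P\,\cA P .
\]
Consequently $\cA P^t\ge0$ for all $t\ge\frac12$.
\end{lemma}
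\begin{proof}
Let $b=\nabla f\cdot\nabla v$. Since $\Delta v=P+b$,
\[
k-|E|^2=\frac{n-d}{n^2}P^2+\frac2nPb+\Ric_{\infty,d}(\nabla v,\nabla v).
\]
If $n=d$, this is non-negative because $b\ge0$. If $n>d$, it is at least $\frac1{n-d}\big(b+\frac{n-d}{n}P\big)^2$.

Applying $\cL$ to $vP=\frac n2|\nabla v|^2+c$ and using Bochner's formula gives $v\cL P-(n-2)\nabla v\cdot\nabla P=nk$. Differentiating the same identity once gives $v\nabla P=nE\nabla v$. Since $|\nabla v|^2\le\frac2n vP$, it follows that $|\nabla P|^2\le 2nPk/v$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Assume \textup{(A)} or \textup{(B)}. If $\M$ is complete and $k\equiv0$, then $n=d$, $\M$ is isometric to $\R^d$, $f$ is constant, and $u$ is given by \eqref{bubble}.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:P}, $P$ is a positive constant and $\nabla^2v=\frac Pn g$. A complete manifold carrying a function whose Hessian is a positive constant multiple of the metric is Euclidean \cite[Theorem 2]{T}. Thus \eqref{eqv} gives $v=\frac cP+\frac P{2n}|x-x_0|^2$. The equation $\cL v=P$ now reads $(x-x_0)\cdot\nabla f=d-n$. Evaluating at $x_0$ gives $n=d$, and then $f$ is constant along every ray from $x_0$.
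\end{proof}

\section{The integral estimate}\label{sec:int}
In this section we prove Theorem \ref{thm:loc}. We fix $\eta$ and put
\[
t=\frac{n-3}{2}\ge\frac12,\qquad p=2n-2,\qquad q=\frac p{p-1}\in(1,2).
\]
Constants $C$ depend only on $n$, and constants $C_\delta$ may also depend on a parameter $\delta\in(0,1)$. We write $O(F)$ for a scalar or tensor of norm at most $CF$.

\subsection{A regularization of $P$}
Choose a smooth, relatively compact domain $\Omega$ containing the support of $\eta$, and consider
\[
\cA\phi=\frac{t\phi}{v}\big(\phi^{1/t}-P\big)\ \text{ in }\Omega,\qquad \phi=P^t\ \text{ on }\partial\Omega .
\]
By Lemma \ref{lem:P}, $P^t$ is a subsolution, and the constant $\max_{\overline\Omega}P^t$ is a supersolution. Hence there is a solution $\phi\ge P^t$. By elliptic regularity, $\phi\in C^2(\Omega)\cap W^{3,2}_{\rm loc}(\Omega)$. The functions $Q=\phi^{1/t}$ and $\ell=\log Q$ satisfy
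\begin{equation}\label{eqQ}
Q\ge P,\qquad \cA\ell+t|\nabla\ell|^2=\frac{Q-P}{v}.
\end{equation}

We measure derivatives at the length scale $\varrho=(v/Q)^{1/2}$, writing $D=\varrho\nabla$ and $\cB=\varrho^2\cA$. Define
\begin{gather*}
a=D\ell,\qquad \omega=|a|,\qquad H=\varrho^2\nabla^2\ell,\qquad \tau=D\theta,\qquad w=a\cdot\tau,\\
\psi=1-\frac PQ,\qquad \kappa=\frac c{vQ},\qquad h=\frac{\sqrt k}{Q},\qquad \lambda=\frac{|D\eta|}{\eta}.
\end{gather*}
Equation \eqref{eqv} says that
\begin{equation}\label{r0}
\tfrac n2|\tau|^2+\kappa=1-\psi .
\end{equation}
In particular $\psi,\kappa,|\tau|\in[0,1]$ and $|w|\le\omega$. From \eqref{eqv}, \eqref{eqQ}, Lemma \ref{lem:P} and the chain rule,
\begin{gather}
\cB\ell=\psi-t\omega^2,\qquad \cB P=nQh^2,\qquad |DP|\le CQh,\qquad Q^{-1}\nabla^2v=\tfrac1n g+O(h+\psi),\label{r1}\\
\cB\theta=1-\psi-(n-1)|\tau|^2=\tfrac{2(n-1)}{n}\kappa-\tfrac{n-2}{n}(1-\psi),\label{r2}\\
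D\log\varrho^2=\tau-a,\qquad D\omega^2=2Ha+\omega^2(\tau-a),\qquad D\kappa=-\kappa(\tau+a).\label{r3}
\end{gather}

For a function $F$ on $\{\eta>0\}$, let
\[
\av F=\int F\,\eta^pQ^{n-2}\varrho^{-2}\,d\sigma=\int F\,\eta^p\varrho^{2-2n}\,d\mu .
\]
Integration by parts takes the form
\begin{equation}\label{ibp}
\av{\zeta\,\cB F}=-\av{DF\cdot(D\zeta+\zeta\xi)},\qquad \xi=(n-2)a+p\frac{D\eta}{\eta}=O(\omega+\lambda),
\end{equation}
for $F\in W^{2,2}_{\rm loc}(\Omega)$ and locally Lipschitz $\zeta$. Set
\[
\cE=\av{h^2+\omega^2+\psi},\qquad \Lambda=\av{\lambda^p}\le\int_\M|\nabla\eta|^p\,d\mu .
\]
Both are finite. Since $Q\ge P$, the left-hand side of \eqref{main} is at most $\av{h^2}$. It is therefore enough to prove that $\cE\le C\Lambda$.

We shall use the elementary bound
\begin{equation}\label{young}
\lambda^2\omega^j\le\delta(\omega^j+\omega^4)+C_\delta\lambda^p\qquad\text{for }j\in\{q,2\}.
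\end{equation}
It is obvious if $\lambda^2\le\delta$. Otherwise it follows from Young's inequality, because $8/(4-j)\le4\le p$.

\subsection{Some preliminary estimates}
\begin{lemma}\label{lem:first}
We have $\cE\le C\av{\lambda(\omega+|D\psi|)}$ and $\av{|D\psi|^q}\le C(\cE+\Lambda)$.
\end{lemma}
\begin{proof}
Taking $(F,\zeta)=(\ell,1)$ in \eqref{ibp} gives $\av{\psi+(t+1)\omega^2}\le p\av{\lambda\omega}$. Taking $(F,\zeta)=(P,1/Q)$ gives
\[
n\av{h^2}\le C\av{h\omega}+p\av{\lambda|DP|/Q}.
\]
Since $DP/Q=(1-\psi)a-D\psi$, the first claim follows. The same formula shows that $|D\psi|\le C(h+\omega)$.

Next, by \eqref{r1} and $1-\psi=Pe^{-\ell}$,
\[
-\cB\psi=nh^2-2Q^{-1}DP\cdot a+(1-\psi)(\omega^2-\cB\ell)=O(h^2+\omega^2+\psi).
\]
As in the theory of equations with $L^1$ data \cite{BG}, we test with $\zeta=(\psi+\eps)^{q-1}$, $0<\eps<1$. This gives
\[
\av{(\psi+\eps)^{q-2}|D\psi|^2}\le C\cE+C\av{\lambda|D\psi|}.
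\]
Now use $|D\psi|^q\le(\psi+\eps)^{q-2}|D\psi|^2+(\psi+\eps)^q$ and $\psi^q\le\psi$, and let $\eps\to0$. We obtain $\av{|D\psi|^q}\le C\cE+C\av{\lambda|D\psi|}$. Young's inequality with exponents $p$ and $q$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:boch}
For every locally Lipschitz $\zeta\ge0$,
\begin{multline}\label{B}
\av{\zeta|H|^2+Ha\cdot D\zeta+\zeta\,Ha\cdot\tau+(n-2)\zeta\big(\tfrac1n\omega^2-w^2\big)}\\
\le C\av{\zeta\omega\big(\lambda|H|+|D\psi|+\psi+(h+\psi)\omega\big)}.
\end{multline}
\end{lemma}
\begin{proof}
Let $y=\frac12|\nabla\ell|^2$. Inequality \eqref{boch} holds almost everywhere for $F=\ell$. We have $\cA\ell=\psi\varrho^{-2}-2ty$ and $\varrho^2\nabla^2\theta=Q^{-1}\nabla^2v-\tau\otimes\tau$. Hence
\[
\varrho^2\cB y\ge|H|^2+a\cdot D\psi-\psi\,a\cdot(\tau-a)-2tH(a,a)+(n-2)\big(\tfrac1n\omega^2-w^2\big)-C(h+\psi)\omega^2 .
\]
On the other hand $\varrho^2Dy=Ha$, so \eqref{ibp} with the test function $\zeta\varrho^2$ gives
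\[
\av{\zeta\varrho^2\cB y}=-\av{Ha\cdot\Big(D\zeta+\zeta\tau+(n-3)\zeta a+p\zeta\frac{D\eta}{\eta}\Big)} .
\]
The terms containing $H(a,a)$ cancel because $2t=n-3$, and \eqref{B} follows.
\end{proof}

The next lemma shows that all terms bounded by
\[
\cR=h^2+\omega^2+\psi+|D\psi|^q+|H|^2+\omega^4+\lambda^p
\]
may be treated as errors.

\begin{lemma}\label{lem:R}
We have $\av\cR\le C(\cE+\Lambda)$.
\end{lemma}
\begin{proof}
Inequality \eqref{B} with $\zeta=1$, together with $|D\psi|\le C(h+\omega)$, gives
\[
\av{|H|^2}\le C\cE+C\av{(h+\lambda^2)\omega^2}.
\]
Taking $(F,\zeta)=(\ell,\omega^2)$ in \eqref{ibp} and using \eqref{r3}, we find
\[
\av{\psi\omega^2+t\omega^4}=-\av{2H(a,a)+\omega^2w+p\,\omega^2a\cdot\frac{D\eta}{\eta}},
\]
and so $\av{\omega^4}\le C\av{|H|^2+\omega^2+\lambda^2\omega^2}$. Therefore
\[
\av{|H|^2+\omega^4}\le C\cE+C\av{(h+\lambda^2)\omega^2}.
\]
By \eqref{young}, $(h+\lambda^2)\omega^2\le2\delta\omega^4+C_\delta(h^2+\omega^2+\lambda^p)$. We absorb the term with $\omega^4$ and apply Lemma \ref{lem:first}.
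\end{proof}

\subsection{The gradient in $L^q$}
Our aim is to bound $\av{\omega^q}$ by $\av\cR$. Define
\begin{align*}
\cT&=\omega^q+\omega^{q-2}|H|^2\qquad(\text{with }\cT=0\text{ where }\omega=0),\\
\cZ&=\omega^{q-1}\big[(\omega+\lambda)(|H|+\omega)+|D\psi|+\psi+(h+\psi)\omega\big].
\end{align*}
We claim that
\begin{equation}\label{Z}
\cZ\le\delta\cT+C_\delta\cR\qquad\text{for every }\delta\in(0,1).
\end{equation}
Indeed, Young's inequality gives
\[
\cZ\le\tfrac\delta2\cT+C_\delta\big((\omega^2+\lambda^2)\omega^q+|D\psi|^q+\psi+h^2+\omega^{2q}\big).
\]
The powers $\omega^{q+2}$ and $\omega^{2q}$ are at most $\omega^2+\omega^4$, and $\lambda^2\omega^q$ is handled by \eqref{young} with a smaller parameter.

We first reduce the problem to the component $w$ of $a$ along $\nabla v$.

\begin{lemma}\label{lem:tang}
The quantity $\av\cT$ is finite, and $\av\cT\le C\av{|w|^q+\cR}$.
\end{lemma}
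\begin{proof}
Take $\zeta=(\omega^2+\eps)^{(q-2)/2}$ in \eqref{B}. By \eqref{r3},
\[
\zeta|H|^2+Ha\cdot D\zeta\ge(q-1)\zeta|H|^2+\frac{q-2}{2}\,\frac{\omega^2}{\omega^2+\eps}\,\zeta\,Ha\cdot(\tau-a).
\]
Let $\eps\to0$. Monotone convergence applies to $\zeta|H|^2$. Dominated convergence applies to all other terms, since $\zeta\omega\le\omega^{q-1}$. Using $\omega^{q-2}w^2\le|w|^q$, we see that $\av\cT<\infty$ and
\begin{equation}\label{t1}
\av{(q-1)\omega^{q-2}|H|^2+\tfrac q2\omega^{q-2}Ha\cdot\tau+\tfrac{n-2}{n}\omega^q}\le C\av{|w|^q+\cZ}.
\end{equation}
Next take $(F,\zeta)=(\theta,\omega^q)$ in \eqref{ibp}. By \eqref{r2} and \eqref{r3},
\begin{equation}\label{t2}
q\av{\omega^{q-2}Ha\cdot\tau}=\av{\omega^q\big((n-1-\tfrac q2)|\tau|^2-1\big)}+O(\av\cZ).
\end{equation}
Substituting into \eqref{t1},
\[
\av{(q-1)\omega^{q-2}|H|^2+\Big(\frac{n-4}{2n}+\frac{2n-2-q}{4}|\tau|^2\Big)\omega^q}\le C\av{|w|^q+\cZ}.
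\]
As $n\ge4$, this controls $\av{\omega^{q-2}|H|^2+\omega^q|\tau|^2}$. Identity \eqref{t2} also implies
\[
\av{\omega^q}\le C\av{\omega^{q-2}|H|^2+\omega^q|\tau|^2+\cZ}.
\]
Thus $\av\cT\le C\av{|w|^q+\cZ}$, and we conclude by \eqref{Z}.
\end{proof}

Under a curvature bound with finite dimension, the term $w^2$ in \eqref{B} could be offset by the trace of $H$. In setting (B) we have no control of $\nabla f\cdot\nabla\ell$, and hence none of this trace. We use instead an identity of Rellich--Pohozaev type, in which neither $\nabla f$ nor the curvature appears.

\begin{lemma}\label{lem:rad}
For every $\delta\in(0,1)$, we have $\av{|w|^q}\le C\delta\av\cT+C_\delta\av\cR$.
\end{lemma}
\begin{proof}
\step{Step 1: an equation for $w$.}
Let $X=\nabla v/Q=\varrho\tau$, so that $w=X\cdot\nabla\ell$. For a smooth function $Z$ with compact support in $\Omega$,
\[
X\cdot\nabla(\nabla\ell\cdot\nabla Z)=\nabla w\cdot\nabla Z+\nabla\ell\cdot\nabla(X\cdot\nabla Z)-(\nabla X+\nabla X^T)(\nabla\ell,\nabla Z).
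\]
Integrating with respect to $\sigma$, we obtain
\begin{equation}\label{comm}
\int\nabla w\cdot\nabla Z\,d\sigma=\int\big[S(\nabla\ell,\nabla Z)+(\cA\ell)\,X\cdot\nabla Z\big]d\sigma,
\qquad S=\nabla X+\nabla X^T-(\mathrm{div}_\sigma X)g .
\end{equation}
By density, \eqref{comm} holds for Lipschitz $Z$. We have
\[
\nabla X=Q^{-1}\nabla^2v-a\otimes\tau=\tfrac1ng+O(h+\psi+\omega),\qquad \mathrm{div}_\sigma X=1-\psi-(n-2)|\tau|^2-w .
\]
Using \eqref{r0}, it follows that
\[
S=\tfrac{n-2}{n}(1-2\kappa)\,g+O(h+\psi+\omega).
\]
Let $\zeta$ be locally Lipschitz and put $\Xi=D\zeta+\zeta\xi$. With $Z=\zeta\eta^pQ^{n-2}$, identity \eqref{comm} becomes
\[
\av{Dw\cdot\Xi}=\tfrac{n-2}{n}\av{(1-2\kappa)a\cdot\Xi}+\av{\psi\,\tau\cdot\Xi}+O\big(\av{(h+\psi+\omega)\omega|\Xi|}\big).
\]
We apply \eqref{ibp} to the pairs $(\ell,(1-2\kappa)\zeta)$ and $(\theta,\psi\zeta)$. By \eqref{r1}--\eqref{r3},
\begin{align*}
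\av{(1-2\kappa)a\cdot\Xi}&=-2\av{\kappa w\zeta}+O\big(\av{|\zeta|(\psi+\omega^2)}\big),\\
\av{\psi\,\tau\cdot\Xi}&=-\av{\zeta(\psi\,\cB\theta+\tau\cdot D\psi)}.
\end{align*}
Therefore
\begin{multline}\label{weq}
\av{Dw\cdot D\zeta+\tfrac{2(n-2)}{n}\kappa w\zeta}\\
\le C\av{(h+\psi+\omega)\omega|\Xi|+|\zeta|\big(|D\psi|+\psi+\omega^2\big)+|\zeta||Dw|(\omega+\lambda)}.
\end{multline}

\step{Step 2: the test function.}
For $0<\eps<1$, let
\[
\chi=\min\{1,(2-\omega)_+\},\qquad N=(w^2+\delta^2\omega^2+\eps^2)^{1/2},\qquad \zeta=\chi N^{q-2}w .
\]
All of the following pointwise bounds are needed only almost everywhere on $\{\omega\le2\}$, and are uniform in $\eps$. From \eqref{r3} and $Dw=H\tau+(\nabla X)a$,
\[
|D\omega|\le C(|H|+\omega),\qquad |Dw|\le C(|H|+\omega+h\omega).
\]
Since $N\ge\max\{|w|,\delta\omega\}$, we deduce
\begin{equation}\label{zb}
|\zeta|\le\omega^{q-1},\qquad \omega|D\zeta|\le C_\delta(|H|+\omega+h),\qquad \delta^2N^{q-2}|D\omega|^2\le C\delta\cT .
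\end{equation}
For the last bound we used $\delta^q\le\delta$, and that $D\omega=0$ almost everywhere on $\{\omega=0\}$.

Consider the right-hand side of \eqref{weq}. By \eqref{zb},
\[
(h+\psi+\omega)\omega|D\zeta|\le C_\delta\cR .
\]
The remaining terms are at most $C\cZ+C(h+\psi+\omega)\omega^q(\omega+\lambda)$. Since $\omega\le2$, this is at most $C(\cZ+\cR)$ by \eqref{young}.

On the left-hand side, the term containing $D\chi$ is supported in $\{1\le\omega\le2\}$ and is $O(\cR)$. Moreover,
\begin{align*}
Dw\cdot D(N^{q-2}w)&\ge N^{q-2}\big((q-1)|Dw|^2-\delta|Dw||D\omega|\big)\\
&\ge\tfrac{q-1}{2}N^{q-2}|Dw|^2-C\delta\cT .
\end{align*}
Together with \eqref{Z}, these bounds yield
\begin{equation}\label{wen}
\av{\chi N^{q-2}\big(|Dw|^2+\kappa w^2\big)}\le C\delta\av\cT+C_\delta\av\cR .
\end{equation}

\step{Step 3: a Hardy inequality.}
Let $G=\chi N^q$. Take $(F,\zeta)=(\theta,G)$ in \eqref{ibp} and use the second expression in \eqref{r2}. Since $\frac{n-2}{n}\ge\frac12$,
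\[
\tfrac12\av G\le\av{2\kappa G+|DG|}+C\av{G(\psi+\omega+\lambda)}.
\]
The terms on the right satisfy
\begin{align*}
\kappa G&\le\chi N^{q-2}\kappa w^2+\delta^q\omega^q+\eps^q,\\
|DG|&\le\tfrac14G+C\chi N^{q-2}\big(|Dw|^2+\delta^2|D\omega|^2\big)+C\cR,\\
G(\psi+\omega+\lambda)&\le C\cZ+C\eps^q(1+\lambda).
\end{align*}
By \eqref{Z}, \eqref{zb} and \eqref{wen},
\[
\av G\le C\delta\av\cT+C_\delta\av\cR+C\eps^q\av{1+\lambda}.
\]
Finally $|w|^q\le G+\omega^2$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Combine Lemmas \ref{lem:tang} and \ref{lem:rad}, with $\delta=\delta(n)$ small. Together with Lemma \ref{lem:R}, this gives
\[
\av{\omega^q}\le\av\cT\le C\av\cR\le C(\cE+\Lambda).
\]
By Lemma \ref{lem:first} and H\"older's inequality,
\[
\cE\le C\Lambda^{1/p}\av{\omega^q+|D\psi|^q}^{1/q}\le C\Lambda^{1/p}(\cE+\Lambda)^{1/q}.
\]
Hence $\cE\le C\Lambda$, which implies \eqref{main}.
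\end{proof}

\section{Classification results for the critical Lane--Emden equation}\label{sec:class}
\begin{proof}[Proof of Theorem \ref{thm:inf} i) and Theorem \ref{thm:fin}]
By Lemma \ref{lem:rigid}, it suffices to show that $k\equiv0$. In setting (A) we have $\mu(B_R)\le CR^n$ for $R\ge1$, by the weighted Bishop--Gromov inequality \cite{Q}. Thus, under the hypotheses of either theorem, there are radii $R_j$, with $R_1$ as large as we wish and $R_{j+1}\ge2R_j$, such that
\[
\mu(B_{4R_j})\le CR_j^{2n-2}\ \text{ if }n\ge4,\qquad \mu(B_{4R_j})\le CR_j^{n+1}\ \text{ if }3\le n<4 .
\]
Here $C$ is independent of $j$, and we used that $2d-2=d+1$ for $d=3$. Let
\[
\eta_J=\frac1J\sum_{j=1}^J\varphi_{R_j}.
\]
Then $\eta_J=1$ on $B_{R_1}$, and the gradients of the summands are supported in essentially disjoint annuli.

\step{Case $n\ge4$.}
We have $\int_\M|\nabla\eta_J|^{2n-2}d\mu\le CJ^{3-2n}\to0$. By Theorem \ref{thm:loc}, $k=0$ on $B_{R_1}$.

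\step{Case $3\le n<4$.}
Here the direct method of \cite{CFPo,CFPe} is enough. Testing \eqref{eqv} with $v^{2-n}\varphi_R^{n-1}$ gives
\[
\int_\M\Big(\frac{4-n}{2}|\nabla v|^2+c\Big)v^{1-n}\varphi_R^{n-1}d\mu\le(n-1)\int_\M v^{2-n}\varphi_R^{n-2}|\nabla v||\nabla\varphi_R|\,d\mu .
\]
By Young's inequality, $\int_{B_R}P\,d\sigma\le CR^{1-n}\mu(B_{2R})$. Next, integration by parts and $|\nabla P|^2\le2P\cA P$ yield
\[
\int_\M\eta_J^2\,\cA P\,d\sigma\le8\int_\M P|\nabla\eta_J|^2d\sigma\le\frac C{J^2}\sum_{j=1}^JR_j^{-n-1}\mu(B_{4R_j})\le\frac CJ .
\]
Since $\cA P=nk/v$, again $k=0$ on $B_{R_1}$.

\medskip
As $R_1$ is arbitrarily large, $k\equiv0$ in both cases.
\end{proof}

\section{Bounded solutions without volume assumptions}\label{sec:bdd}
In this section $\M$ is complete and (B) holds, so $n=d$. Set
\[
\cG=\cL\theta=\frac{d-2}{2}|\nabla\theta|^2+cv^{-2}.
\]
Then $|\nabla\theta|^2\le2\cG$, $P\le3v\cG$, and $\cA\theta=cv^{-2}-\frac{d-2}{2}|\nabla\theta|^2$.

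\begin{lemma}\label{lem:max}
Let $Y\in C^2(\M)$ and $K>0$. If $Y\le K\cG$ and $K\cA Y\ge\cG Y$ on $\{Y>0\}$, then $Y\le0$.
\end{lemma}
\begin{proof}
Suppose that $Y(x_0)>0$. For large $R$, the function $\varphi_R^2Y$ has a positive maximum, which is at least $Y(x_0)$. By Calabi's argument \cite{Ca}, we may compute as if $r$ were smooth at a maximum point. Lemma \ref{lem:comp} i) gives $\cA\varphi_R\ge-C(1+\sqrt\cG)/R$. At that point,
\[
0\ge\varphi_R^2\cA Y+Y\big(2\varphi_R\cA\varphi_R-6|\nabla\varphi_R|^2\big).
\]
Hence $\varphi_R^2\cG\le C(1+\varphi_R\sqrt\cG)/R$ there, and so $\varphi_R^2\cG\le C/R$, with $C$ independent of $R$. Thus $Y(x_0)\le CK/R$, which is false for large $R$.
\end{proof}

For $\Ric\ge0$ and constant $f$, the following bound is contained in \cite[Corollary 3.3]{HSW}. The barrier in Step 2 is modeled on the one used in \cite[Lemma 3.1]{HSW}.

\begin{proposition}\label{prop:bdd}
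If $A=\inf_\M v>0$, then $P\le c/A$ in $\M$.
\end{proposition}
\begin{proof}
\step{Step 1: a rough bound.}
Since $\Delta\theta=\cG+\nabla f\cdot\nabla\theta\ge\cG$, we have $|\nabla^2\theta|^2\ge\cG^2/d$. Bochner's formula for $\cL$ then gives
\[
\cA\cG\ge(d-2)|\nabla^2\theta|^2-2cv^{-2}\cG\ge\cG\big(\tfrac13\cG-2cv^{-2}\big).
\]
Also, $\cA v^{-s}\le(s+2s^2)v^{-s}\cG\le\frac16v^{-s}\cG$ for $s=\frac1{10}$. With $A_1=12cA^{s-2}$, the function $Y=\cG-A_1v^{-s}$ therefore satisfies $\cA Y\ge\frac13\cG Y$. By Lemma \ref{lem:max}, $Y\le0$. Hence
\begin{equation}\label{rough}
\cG\le A_1v^{-1/10},\qquad P\le3A_1v^{9/10}.
\end{equation}

\step{Step 2: the sharp bound.}
Fix $\delta,\eps>0$ and $\gamma\in(\frac9{20},\frac12)$, and put $L=\frac{dA}{2\delta}$. Define
\[
\Psi(z)=\int_{\log A}^z\exp\big(\gamma y+Le^{-y}\big)\,dy,\qquad Y=\sqrt P-\sqrt{(1+\delta)c/A}-\eps\Psi(\theta).
\]
Note that $\Psi(\theta)\ge(v^\gamma-A^\gamma)/\gamma\ge0$. On $\{Y>0\}$ we have $P>(1+\delta)c/A$, so \eqref{eqv} gives $cv^{-2}\le Le^{-\theta}|\nabla\theta|^2$. Since $\Psi''(\theta)=(\gamma-Le^{-\theta})\Psi'(\theta)$ and $\cA\sqrt P\ge0$, it follows that
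\[
\cA Y\ge-\eps\big(\Psi'(\theta)\cA\theta+\Psi''(\theta)|\nabla\theta|^2\big)\ge\eps\big(\tfrac12-\gamma\big)\Psi'(\theta)|\nabla\theta|^2\quad\text{on }\{Y>0\}.
\]
By \eqref{rough} and $\gamma>\frac9{20}$, the function $v$ is bounded on $\{Y>0\}$. On this set, $Y$ and $\cG$ are therefore bounded from above, while $\cG$ and $\cA Y$ are bounded from below by positive constants. Lemma \ref{lem:max} gives $Y\le0$. We let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf} ii)]
At a maximum point of $u$ we have $v=A$ and $\nabla v=0$, so $P=c/A$. By Proposition \ref{prop:bdd}, $P$ attains its maximum there. Since $\cA P\ge0$, the strong maximum principle shows that $P$ is constant. Hence $k\equiv0$, and Lemma \ref{lem:rigid} applies.
\end{proof}

\appendix
\section{Weighted comparison}\label{app}
The following facts are special cases of the comparison results in \cite{WW,WY}. Part ii) and Theorem \ref{thm:inf} i) give Corollary \ref{cor}.

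\begin{lemma}\label{lem:comp}
Let $(\M,g,\mu)$ be complete with $\Ric_{\infty,d}\ge0$.
\begin{enumerate}[i)]
\item There is a constant $C$ such that $\cL r\le C$ on $\M\setminus B_1$, in the barrier sense.
\item If $f+\frac{d-2}{2}\log(1+r)$ is bounded from below, then $\mu(B_R)=O(R^{2d-2})$ as $R\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a unit-speed geodesic from $o$, before its cut point, Bochner's formula shows that $m=\cL r$ satisfies
\[
m'\le-\frac{(m+f')^2}{d-1}.
\]
Thus $m$ is non-increasing, and outside a small geodesic ball it is bounded by its maximum on the boundary of that ball. This bound is locally uniform in the center, so Calabi's barriers extend it across the cut locus. This proves i).

Let $y^{d-1}$ be the density of $\mu$ in polar coordinates, so that $m=(d-1)y'/y$. Since $m'\le-(m^2+2mf')/(d-1)$, the function $e^{2f/(d-1)}y'$ is non-increasing. Under the assumption in ii), this gives $y'\le C(1+r)^{(d-2)/(d-1)}$. Hence $y^{d-1}\le C(1+r)^{2d-3}$, and we integrate.
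\end{proof}

\end{document}
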